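\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\tG}{\tilde{\mathcal G}}
\newcommand{\cL}{\mathcal L}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\tg}{\tilde{\mathfrak g}}
\newcommand{\tp}{\tilde{\mathfrak p}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ka}{\kappa}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem*{prop*}{Proposition \thesubsection}
\newtheorem*{thm*}{Theorem \thesubsection}
\newtheorem*{lem*}{Lemma \thesubsection}
\newtheorem*{cor*}{Corollary \thesubsection}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark \thesubsection}

\begin{document}

\title[Contact projective structures by elementary means]
{Normality and chains for contact projective structures by elementary means}
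\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cartan connection of a contact projective structure extends to a
projective Cartan connection. \v Cap and \v Z\'adn\'ik proved that the
extension is normal exactly in the torsion free case, that its paths are
the contact geodesics and the chains, and that, without torsion,
contactomorphisms preserving chains preserve the structure. We give short
direct proofs of these results. Normality follows from two traces of the
first Bianchi identity, without harmonic curvature or BGG sequences. The
description of the paths comes from the equation $X^2e=0$ for their
generators. The result on chains follows by continuity, and holds for all
diffeomorphisms and arbitrary contact torsion.
\end{abstract}

\maketitle

\section{Introduction}\label{1}
A projective structure singles out one path in each tangent direction of a
manifold, the paths being the unparametrized geodesics of a linear
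connection. A contact projective structure does the same for the directions
in a contact distribution only. Fox \cite{Fox} associated to every contact
projective structure an ambient connection, a Cartan connection, and a
subordinate projective structure, which supplies paths in the remaining
directions.

\v Cap and \v Z\'adn\'ik \cite{CZ} studied this projective structure through
the Fefferman--type construction for the inclusion
$Sp(2n+2,\R)\subset SL(2n+2,\R)$, as suggested in \cite{C-two}. They showed
that the construction gives the normal projective Cartan connection if and
only if the original geometry is torsion free \cite[Theorem 3.2]{CZ}. They
also identified the additional paths as the chains
\cite[Corollary 3.3]{CZ}, and proved that, for vanishing contact torsion, a
contactomorphism preserving chains is an isomorphism
\cite[Theorem 4.3]{CZ}. The aim of this article is to prove all three
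results in an elementary way. Section \ref{2} fixes the notation and states
the background that we quote.

We know of two earlier routes to the normality theorem. The proof in
\cite{CZ} uses Kostant's theorem \cite{Kostant} to find the harmonic
curvature, a result of \cite{C-tw} based on BGG sequences to reduce the
question to that part of the curvature, and a check on a highest weight
vector. The other route rests on the existence and uniqueness theorems for
the Ricci flat ambient connections of Thomas and of Fox. Fox showed that
these connections agree when the contact torsion vanishes, and Armstrong
\cite{Armstrong} restated this for Cartan connections.

In Section \ref{3} we simply write out both normalization conditions in the
standard representation and compare them using the first Bianchi identity.
This works for an arbitrary Cartan geometry of contact projective type, see
Theorem \ref{3.2}, and Ricci flatness is a conclusion of the argument
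rather than an input. The use of the contracted Bianchi identity to relate
the symplectic trace of the curvature to the Ricci trace is taken from
\cite[Theorem B]{Fox}. What we add is the explicit form of the
codifferentials, and the observation that two traces also dispose of the
one component of the ambient torsion that a torsion free Cartan geometry
could still have.

In Section \ref{4} we turn to maps preserving chains. The proof in
\cite{CZ} passes to the Cartan geometry of the path geometry of chains and
extends a morphism from an open part of its Cartan bundle. We only need
that the directions of chains are dense. This also removes two hypotheses,
see Theorem \ref{4.1}. The principle that an open set of directions
determines a projective structure is classical, for instance from timelike
geodesics in relativity \cite{EPS}. Related results for chains in CR and
Lagrangean contact geometry are proved in \cite{CMMM} and \cite{MFMZ}.

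\section{Projective and contact projective geometries}\label{2}
\subsection{The two types of Cartan geometries}\label{2.1}
Let $V=\R^{2n+2}$, $n\geq1$, with basis $e_0,\dots,e_{2n+1}$ and dual basis
$\ep^0,\dots,\ep^{2n+1}$. Put $e=e_0$ and $f=e_{2n+1}$, and let $V_0$ be the
span of the other basis vectors. Fix a symplectic form $\Om$ with
$\Om(e,f)=1$ and $V_0=\{e,f\}^\perp$. Put $\theta=\Om(e,\cdot)$ and define
$e^i\in V$ by $\Om(e^i,\cdot)=\ep^i$. Then
\begin{equation}\label{dual}
\sum_j\Om(e^i,e^j)e_j=-e^i,\qquad
\sum_i e_i\otimes e^i=-\sum_i e^i\otimes e_i .
\end{equation}

Let $G=Sp(V)\subset\tilde G=SL(V)$. The Lie algebra $\g$ consists of those
$A$ for which $\Om(Ax,y)$ is symmetric in $x$ and $y$. We write
$P\subset G$ and $\tilde P\subset\tilde G$ for the stabilizers of the ray
$\R_+e$, and $Q$, $\tilde Q$ for the stabilizers of $e$. The block
decompositions for $V=\R e\oplus V_0\oplus\R f$ and
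$V=\R e\oplus(V_0\oplus\R f)$ give the gradings
$\g=\g_{-2}\oplus\dots\oplus\g_2$ and $\tg=\tg_{-1}\oplus\tg_0\oplus\tg_1$.
We have $\g e=V$, and the map $X\mapsto Xe$ identifies both $\g/\p$ and
$\tg/\tp$ with $V/\R e$.

Let $(\G\to M,\om)$ be a Cartan geometry of type $(G,P)$, with curvature
$K=d\om+\om\wedge\om$. We regard its curvature function as a map
$\ka:\G\to\Lambda^2V^*\otimes\g$, so that
$$
K(\xi,\eta)=\ka(\om(\xi)e,\om(\eta)e),\qquad \ka(e,\cdot)=0.
$$
The geometry is \emph{torsion free} if $\ka(v,w)\in\p$, that is
$\ka(v,w)e\in\R e$, for all $v,w$. It is \emph{normal} if
$\partial^*\ka=0$ for the Kostant codifferential
$$
\partial^*(Z\wedge W\otimes A)=Z\otimes[W,A]-W\otimes[Z,A]-[Z,W]\otimes A
$$
on $\Lambda^2\p_+\otimes\g$. Here $\p_+=\g_1\oplus\g_2$ is dual to $V/\R e$
by the pairing $\langle Z,Xe\rangle=\tr(ZX)$. (Using the Killing form
instead only rescales $\partial^*$.) If $Z^1,\dots,Z^{2n+1}$ is the basis
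of $\p_+$ with $\langle Z^i,\cdot\rangle=\ep^i$, then
$\ka=\frac12\sum Z^i\wedge Z^j\otimes\ka(e_i,e_j)$, and so
\begin{equation}\label{codiff}
(\partial^*\ka)(v)=\sum_i[Z^i,\ka(v,e_i)]
-\frac12\sum_{i,j}\langle[Z^i,Z^j],v\rangle\,\ka(e_i,e_j).
\end{equation}
Since $\ka(e_0,\cdot)=0$, it will not matter whether our sums include the
index $0$. The same definitions apply to type $(\tilde G,\tilde P)$, where
we add tildes to all symbols.

A \emph{path} is an unparametrized curve, always considered locally. For
$X\in\g\setminus\p$, an \emph{$X$--path} is the projection to $M$ of a flow
line of $\om^{-1}(X)$, and likewise for $\tilde\om$. We use the standard
fact that a Cartan geometry of type $(\tilde G,\tilde P)$, normal or not,
has an underlying projective structure: its $X$--paths with
$X\in\tg_{-1}$ are the unparametrized geodesics of a torsion free linear
connection on $M$, see \cite{book}. In particular, there is exactly one of
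them in each direction.

\subsection{Contact projective structures}\label{2.2}
Let $(M,H)$ be a co-oriented contact manifold of dimension $2n+1$. A
\emph{contact projective structure} is a family of paths tangent to $H$,
one in each direction in $H$, which are among the geodesics of a linear
connection. These paths are the \emph{contact geodesics}, and an
isomorphism is a contactomorphism which preserves them. We quote the
following from \cite{Fox}, in the conventions of \cite[2.2 and 3.2]{CZ}.

\begin{enumerate}
\item[(F1)] A contact projective structure has a canonical Cartan geometry
$(\G\to M,\om)$ of type $(G,P)$. The distribution $H$ corresponds to
$\ker\theta/\R e$, and the contact geodesics are the $X$--paths with
$X\in\g_{-1}$. See \cite[Theorem C and Section 4.3]{Fox} and \cite{CSZ}.
\item[(F2)] This geometry is singled out by a generalized normalization
condition on $\ka$. Under this condition, torsion freeness, normality and
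vanishing of the contact torsion are equivalent. See
\cite[Theorem C and Proposition 4.1]{Fox}.
\end{enumerate}
Statement (F2) concerns geometries of type $(G,P)$ only. It will be used
only to pass from Theorem \ref{3.2} to the formulation in \cite{CZ}.

The \emph{chains} are by definition the $X$--paths with $X\in\g_{-2}$. They
are transverse to $H$. Since $Q$ acts transitively on
$\{v\in V:\theta(v)=1\}$, every direction transverse to $H$ is tangent to a
chain.

\subsection{The ambient connection}\label{2.3}
For a Cartan geometry of type $(G,P)$, let $\cL=\G/Q$, a principal
$\R_+$--bundle over $M$. The form $\om e$ is $Q$--equivariant, and its
kernel is the vertical bundle of $\G\to\cL$. Hence each $u\in\G$ defines an
isomorphism from $V$ onto the tangent space of $\cL$ at $uQ$, which we
write as $y\mapsto uy$. For curves $u(t)$ in $\G$ and $y(t)$ in $V$, put
\begin{equation}\label{cone}
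\frac{\hat\nabla}{dt}(uy)=u\big(y'+\om(u')y\big).
\end{equation}
By equivariancy of $\om$, this defines a linear connection $\hat\nabla$ on
$T\cL$. The same formula defines a connection on $\tG/\tilde Q$ for a
geometry of type $(\tilde G,\tilde P)$. The last fact we quote is how Fox's
objects are defined in these terms.

\begin{enumerate}
\item[(F3)] For the geometry in (F1), $\hat\nabla$ is Fox's ambient
connection \cite[Theorem C]{Fox}. His \emph{subordinate projective
structure} is obtained by symmetrizing $\hat\nabla$, so its paths are the
projections to $M$ of the non-vertical geodesics of $\hat\nabla$
\cite[Section 3.3]{Fox}.
\end{enumerate}

\section{The extension to a projective geometry}\label{3}
Let $(\G\to M,\om)$ be any Cartan geometry of type $(G,P)$. Put
$\tG=\G\times_P\tilde P$ and view $\G$ as a subbundle of $\tG$. Since
$\g/\p=\tg/\tp$, the form $\om$ extends by equivariancy to a unique Cartan
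connection $\tilde\om$ of type $(\tilde G,\tilde P)$. This is the
\emph{Fefferman--type construction}. As $\tilde\om$ restricts to $\om$, we
have
\begin{equation}\label{same}
\tilde\ka=\ka\quad\text{on }\G.
\end{equation}
By equivariancy, $\tilde\om$ is therefore flat if and only if $\ka=0$, and
normal if and only if $\tilde\partial^*\ka=0$.

\subsection{The paths}\label{3.1}
We have $P/Q=\tilde P/\tilde Q=\R_+$, so $\tG/\tilde Q=\cL$. Formula
\eqref{cone} can be evaluated on curves in $\G$, so $\om$ and $\tilde\om$
induce the same connection $\hat\nabla$.

\begin{prop*}
The following three families of paths in $M$ coincide:
\begin{enumerate}
\item[(a)] the paths of the projective structure underlying $\tilde\om$;
\item[(b)] the projections of the non-vertical geodesics of $\hat\nabla$;
\item[(c)] the $X$--paths of $\om$ with $X\in\g_{-1}\cup\g_{-2}$.
\end{enumerate}
\end{prop*}
\begin{proof}
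Let $u(t)$ be a flow line of $\om^{-1}(X)$ or of $\tilde\om^{-1}(X)$. Its
image in $\cL$ has velocity $u(t)Xe$, and by \eqref{cone} it has
acceleration $u(t)X^2e$. So it is a geodesic whenever $X^2e=0$. This
equation is clear for $X\in\tg_{-1}$ and for $X\in\g_{-2}$. For
$X\in\g_{-1}$ it holds because $X^2e\in\R f$ and
$\Om(e,X^2e)=-\Om(Xe,Xe)=0$. Thus (a) and (c) are contained in (b).

Since $\tilde Q$ is transitive on $V\setminus\R e$, each non-vertical
tangent vector of $\cL$ has the form $uXe$ with $u\in\tG$ and
$X\in\tg_{-1}$. Hence (a) equals (b). Finally, (c) contains a path in each
direction, and (a) contains only one.
\end{proof}

\subsection{Normality}\label{3.2}
Define the Ricci trace and the symplectic trace of $\ka$ by
\begin{align*}
\Ric(v,x)&=\tr\big(w\mapsto\ka(w,v)x\big)=\sum_i\Om(\ka(v,e_i)x,e^i),\\
S(x,y)&=\frac12\sum_i\Om(\ka(e_i,e^i)x,y).
\end{align*}
If $\om$ is torsion free, we also define $\ph:\G\to\Lambda^2V^*$ and $N$ by
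$$
\ka(v,w)e=\ph(v,w)e,\qquad N=\Ric+\ph.
$$

\begin{lem*}
For all $v,x\in V$,
\begin{equation}\label{proj}
(\tilde\partial^*\ka)(v)x=-\Ric(v,x)e-\ka(v,x)e.
\end{equation}
If $\om$ is torsion free, then for all $v,x,y\in V$,
\begin{equation}\label{cont}
2\Om\big((\partial^*\ka)(v)x,y\big)
=\theta(v)S(x,y)-\theta(x)N(v,y)-\theta(y)N(v,x).
\end{equation}
\end{lem*}
\begin{proof}
The dual basis of $\tg_1$ is given by $\tilde Z^ix=\ep^i(x)e$, $i\geq1$.
These maps commute, so \eqref{codiff} gives
$$
(\tilde\partial^*\ka)(v)x=\sum_i\ep^i(\ka(v,e_i)x)\,e
-\sum_i\ep^i(x)\,\ka(v,e_i)e,
$$
which is \eqref{proj}.

The dual basis of $\p_+$ is given by
$Z^ix=\frac12(\ep^i(x)e+\theta(x)e^i)$, $i\geq1$. Indeed, these maps lie in
$\p_+$, and for $X\in\g$ we have
$\theta(Xe^i)=\Om(e^i,Xe)=\ep^i(Xe)$, whence $\tr(Z^iX)=\ep^i(Xe)$. From
$Z^ie=0$ and $\theta(e^j)=0$ for $i,j\geq1$ we get
$Z^iZ^jx=\frac14\Om(e^i,e^j)\theta(x)e$, and so
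$$
\langle[Z^i,Z^j],v\rangle=\tfrac12\Om(e^i,e^j)\theta(v).
$$
By \eqref{dual}, the second term of \eqref{codiff} is thus
$\frac14\theta(v)\sum_i\ka(e_i,e^i)$. It contributes $\theta(v)S(x,y)$ to
\eqref{cont}. For the first term, use that
$\Om([Z,A]x,y)=-\Om(Ax,Zy)-\Om(Ay,Zx)$ for $Z,A\in\g$, and
\begin{align*}
2\sum_i\Om(\ka(v,e_i)x,Z^iy)&=\Om(\ka(v,y)x,e)+\theta(y)\Ric(v,x)\\
&=\theta(x)\ph(v,y)+\theta(y)\Ric(v,x).
\end{align*}
Adding the same expression with $x$ and $y$ exchanged gives
$\theta(x)N(v,y)+\theta(y)N(v,x)$, as required.
\end{proof}

\begin{thm*}
Let $(\G\to M,\om)$ be any Cartan geometry of type $(G,P)$. Then
$\tilde\om$ is normal if and only if $\om$ is torsion free and normal.
Moreover, $\tilde\om$ is locally flat if and only if $\om$ is.
\end{thm*}
\begin{proof}
The claim on flatness follows from \eqref{same}. By \eqref{proj},
$\tilde\om$ is normal if and only if $\om$ is torsion free and $N=0$. So we
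assume that $\om$ is torsion free, and show that $N=0$ is equivalent to
$\partial^*\ka=0$.

We have $Ke=\Phi e$ for the real two-form $\Phi$ on $\G$ corresponding to
$\ph$. Applying the Bianchi identity $dK=K\wedge\om-\om\wedge K$ to $e$
gives $K\wedge\om e-\Phi\wedge\om e=d\Phi\,e$. In other words,
\begin{equation}\label{bianchi}
\sum_{\text{cyclic}}\big(\ka(v,w)x-\ph(v,w)x\big)=\psi(v,w,x)\,e,
\end{equation}
where $\psi:\G\to\Lambda^3V^*$ represents $d\Phi$. The left hand side
vanishes for $x=e$, so $\psi(v,w,e)=0$.

We take two traces of \eqref{bianchi}. Since $\ka(v,w)$ is trace free, the
trace in $x$ gives $\Ric(v,w)-\Ric(w,v)-2n\ph(v,w)=0$, that is,
\begin{equation}\label{B1}
N(v,w)-N(w,v)=(2n+2)\ph(v,w).
\end{equation}
Next, put $(v,w)=(e_i,e^i)$, sum over $i$, and apply
$\frac12\Om(\cdot,y)$. By \eqref{dual}, the two terms of the cyclic sum in
which $x$ is an argument of $\ka$ and $\ph$ are equal. We obtain
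$S+\Ric-\ph-\lambda\Om=\chi\otimes\theta$, where
$\lambda=\frac12\sum\ph(e_i,e^i)$ and
$\chi=\frac12\sum\psi(e_i,e^i,\cdot)$. Hence
\begin{equation}\label{B2}
S+N=2\ph+\lambda\Om+\chi\otimes\theta.
\end{equation}
If $\ph$ vanishes on all of $\G$, then so do $\psi$, $\lambda$ and $\chi$,
and \eqref{B2} becomes $S=-N$.

Suppose that $N=0$. Then $\ph=0$ by \eqref{B1}, so $S=0$, and
$\partial^*\ka=0$ by \eqref{cont}.

Conversely, suppose that $\partial^*\ka=0$. For $v\in\ker\theta$, equation
\eqref{cont} says that the symmetric product of $\theta$ and $N(v,\cdot)$
vanishes, so $N(v,\cdot)=0$. Putting $\nu=N(f,\cdot)$ and using
\eqref{cont} once more with $v=f$, we get
$$
N=\theta\otimes\nu,\qquad S=\theta\otimes\nu+\nu\otimes\theta.
$$
Evaluating \eqref{B1} and \eqref{B2} on $(f,y)$ now gives
$$
\nu(y)=(2n+2)\ph(f,y)\ \text{ for }y\in\R e\oplus V_0,\qquad
\nu(y)=\ph(f,y)\ \text{ for }y\in V_0.
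$$
As $\ph(f,e)=0$, it follows that $\nu$ vanishes on
$\R e\oplus V_0=\ker\theta$. Thus $N$ is a multiple of
$\theta\otimes\theta$ and $S=2N$. Since $N$ is symmetric, \eqref{B1} shows
that $\ph=0$ on all of $\G$. Then also $S=-N$, and hence $N=0$.
\end{proof}

Together with (F2), this gives Theorem 3.2 of \cite{CZ}.

\begin{cor*}
Suppose that $\om$ satisfies Fox's generalized normalization condition.
Then $\tilde\om$ is normal if and only if $\om$ is torsion free, or
equivalently, the contact torsion vanishes. The two connections are either
both locally flat or both not locally flat.
\end{cor*}

\begin{remark*}
When $\ph=0$, the right hand side of \eqref{proj} is $-\Ric(v,x)e$, and
that of \eqref{cont} is
$$
-\theta(v)\Ric(x,y)-\theta(x)\Ric(v,y)-\theta(y)\Ric(v,x).
$$
So both codifferentials are the product of $\Ric$ with a fixed nonzero
vector or covector. This explains why the two normalizations agree.
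\end{remark*}

\subsection{Fox's projective structure}\label{3.3}
For the canonical geometry of a contact projective structure, family (b) of
Proposition \ref{3.1} consists of the paths of Fox's projective structure,
by (F3). Family (c) consists of the contact geodesics and the chains, by
(F1). We have thus recovered Proposition 3.3 and Corollary 3.3 of
\cite{CZ}.

\begin{cor*}
For any contact projective structure, the Fefferman--type construction
yields Fox's subordinate projective structure. Its paths tangent to $H$ are
the contact geodesics, and its paths transverse to $H$ are the chains.
\end{cor*}

\section{Maps preserving chains}\label{4}
\subsection{Chains determine the structure}\label{4.1}
The following contains Theorem 4.3 of \cite{CZ}, where the map is assumed
to be a contactomorphism and both contact torsions are assumed to vanish.
The proof is independent of \ref{3.2}.

\begin{thm*}
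Let $(M_1,H_1)$ and $(M_2,H_2)$ carry contact projective structures, with
arbitrary contact torsion. Every diffeomorphism $F:M_1\to M_2$ which maps
chains to chains is a contactomorphism and an isomorphism of the contact
projective structures.
\end{thm*}
\begin{proof}
The directions tangent to chains are exactly those outside $H_i$. So $TF$
maps the complement of $H_1$ into the complement of $H_2$. This means
$(TF)^{-1}(H_2)\subset H_1$, and equality holds because the ranks agree.

Let $\nabla^i$ be a connection in the subordinate projective structure on
$M_i$, and consider the difference tensor $D=F^*\nabla^2-\nabla^1$. Any
$\xi\in TM_1\setminus H_1$ is tangent to a chain. By Corollary \ref{3.3}
and the assumption on $F$, this chain is an unparametrized geodesic of both
$\nabla^1$ and $F^*\nabla^2$. Therefore
\begin{equation}\label{wedge}
\xi\wedge D(\xi,\xi)=0.
\end{equation}
By continuity, \eqref{wedge} holds for all $\xi\in TM_1$, so the two
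connections have the same unparametrized geodesics. The contact geodesics
are those among them which are tangent to the contact distribution. Hence
$F$ preserves them.
\end{proof}

\begin{remark*}
The left hand side of \eqref{wedge} is polynomial in $\xi$. So if $F$ is
known to be a contactomorphism, it suffices that at each point $F$ maps
chains to chains for a nonempty open set of initial directions. Such
families of chains are called sufficiently big in \cite{CMMM}.
\end{remark*}

\begin{thebibliography}{99}

\bibitem{Armstrong} S.~Armstrong, \emph{Projective holonomy I: principles
and properties}, Ann. Global Anal. Geom. \textbf{33} (2008), 47--69;
arXiv:math/0602620.

\bibitem{C-tw} A.~\v Cap, \emph{Correspondence spaces and twistor spaces
for parabolic geometries}, J. Reine Angew. Math. \textbf{582} (2005),
143--172.

\bibitem{C-two} A.~\v Cap, \emph{Two constructions with parabolic
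geometries}, Rend. Circ. Mat. Palermo (2) Suppl. \textbf{79} (2006),
11--37.

\bibitem{book} A.~\v Cap, J.~Slov\'ak, \emph{Parabolic Geometries I:
Background and General Theory}, Math. Surveys Monogr. \textbf{154}, Amer.
Math. Soc., 2009.

\bibitem{CSZ} A.~\v Cap, J.~Slov\'ak, V.~\v Z\'adn\'ik, \emph{On
distinguished curves in parabolic geometries}, Transform. Groups \textbf{9}
(2004), 143--166.

\bibitem{CZ} A.~\v Cap, V.~\v Z\'adn\'ik, \emph{Contact projective
structures and chains}, arXiv:0810.2721.

\bibitem{CMMM} J.-H.~Cheng, T.~Marugame, V.~S.~Matveev, R.~Montgomery,
\emph{Chains in CR geometry as geodesics of a Kropina metric}, Adv. Math.
\textbf{350} (2019), 973--999; arXiv:1806.01877.

\bibitem{EPS} J.~Ehlers, F.~A.~E.~Pirani, A.~Schild, \emph{The geometry of
free fall and light propagation}, in: General Relativity (papers in honour
of J.~L.~Synge), Clarendon Press, 1972, 63--84.

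\bibitem{Fox} D.~J.~F.~Fox, \emph{Contact projective structures}, Indiana
Univ. Math. J. \textbf{54} (2005), 1547--1598; arXiv:math/0402332.

\bibitem{Kostant} B.~Kostant, \emph{Lie algebra cohomology and the
generalized Borel--Weil theorem}, Ann. of Math. \textbf{74} (1961),
329--387.

\bibitem{MFMZ} T.~Ma, K.~J.~Flood, V.~S.~Matveev, V.~\v Z\'adn\'ik,
\emph{Canonical curves and Kropina metrics in Lagrangian contact geometry},
Nonlinearity \textbf{37} (2024), 015007; arXiv:2301.09907.

\end{thebibliography}

\end{document}
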